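\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hmargin=2.5cm,vmargin=3.2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cinfty}{\mathscr{C}^\infty}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\tA}{{}^{\mathrm{t}}\!A}
\newcommand{\gr}[1]{\mathfrak{#1}}
\newcommand{\vv}[1]{\mathrm{#1}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\SU}{SU}

\title[Global solvability of sums of squares by averaging]{Global solvability of sums of squares on compact manifolds: a short proof by averaging}
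\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara\'ujo, Ferra and Ragognette characterized the global solvability of a class of sums of squares $P$ on the product of a compact manifold $T$ and a compact Lie group $G$. Their criterion involves a system of left-invariant vector fields on $G$, some of which are assumed to commute. We give a short proof of their theorem, using the eigenfunctions of the elliptic operator $I+P+\Delta_G$ and averaging over $T$. The proof does not need the commutativity assumption, and also removes it from the corresponding criterion for global hypoellipticity.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the global solvability of the operators
\begin{equation}\label{eq:P}
  P = \Delta_T - \sum_{\ell=1}^N \Big( \sum_{j=1}^m a_{\ell j}(t)\vv{X}_j + \vv{W}_\ell \Big)^2
\end{equation}
on $T\times G$, where $T$ is a compact, connected, oriented Riemannian manifold and $G$ is a compact, connected Lie group. Here $\Delta_T\geq 0$ is the Laplace--Beltrami operator of $T$, the $\vv{W}_\ell$ are real skew-symmetric vector fields on $T$, the coefficients $a_{\ell j}$ lie in $\cinfty(T;\R)$, and $\vv{X}_1,\dots,\vv{X}_m$ is a basis of the Lie algebra $\gr{g}$ of real left-invariant vector fields on $G$. Freezing $t$ produces the system
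\begin{equation}\label{eq:L}
  \mathcal{L} = \{ \gr{a}_\ell(t) : t\in T,\ 1\leq \ell\leq N\} \subset \gr{g},
  \qquad \gr{a}_\ell(t) = \sum_{j=1}^m a_{\ell j}(t)\vv{X}_j .
\end{equation}

Extending work of Petronilho on tori~\cite{petronilho02}, Ara\'ujo, Ferra and Ragognette~\cite[Theorem~5.1]{afr22} proved the equivalence of six properties: three kinds of global solvability of $P$, its almost global hypoellipticity, and the global solvability and almost global hypoellipticity of $\mathcal{L}$. They assumed that
\begin{equation}\label{eq:comm}
  [\gr{a}_\ell(t_1),\gr{a}_\ell(t_2)] = 0 \quad \text{for all } t_1,t_2\in T \text{ and } 1\leq\ell\leq N,
\end{equation}
and left open whether this hypothesis is needed, there or in their study of global hypoellipticity~\cite{afr24}. Theorem~\ref{thm:main} below gives all six equivalences without~\eqref{eq:comm}, and Corollary~\ref{cor:gh} treats global hypoellipticity.

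The only earlier proof known to us is the original one. It expands in partial Fourier series on $G$ and splits the problem along two ``spectral clusters''. On one of them, \eqref{eq:comm} allows the fields $\gr{a}_\ell(t)$, $t \in T$, to be diagonalized together. Their eigenvalues are then bounded below on subsets of $T$ of uniformly positive measure, in the manner of~\cite{hp00,bfp17}, and regularity in $t$ is recovered from estimates in~\cite{afr24}. The other cluster needs a separate elliptic argument. The different notions of solvability are linked through the Banach--Steinhaus, Open Mapping and Homomorphism Theorems.

We replace these steps by two observations. The first is that $P$ commutes with the \emph{elliptic} operator $I+P+\Delta_G$. On the eigenspaces of the latter, $Pu=f$ is a problem in finite-dimensional linear algebra, and the size of the components controls regularity in all variables at once. Each of the four properties of $P$ thus reduces to the same a priori estimate, and the same argument applies to $\mathcal{L}$. The second observation is that the estimates for $P$ and for $\mathcal{L}$ can be compared by replacing $u$ with its mean over $T$. The error is controlled by the ordinary Poincar\'e inequality, at the price of some derivatives along $G$, which the estimates can afford.

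Several of the ingredients are known. Expanding in the eigenfunctions of a commuting elliptic operator is the method of Greenfield and Wallach~\cite{gw73}. In that setting, the equivalence between closed range, almost global hypoellipticity and a lower bound on eigenspaces is due to Ara\'ujo~\cite{araujo19} and to Kirilov, de Moraes and Tokoro~\cite[Theorem~4.4]{kmt25}; see also~\cite{dk25} for related inequalities. Proposition~\ref{prop:general} is a variant of their results, which we prove in full. Adjoining $\Delta_G$ to gain ellipticity is a standard device for transversally elliptic operators~\cite{atiyah74}, and a similar splitting into mean and fluctuation is used in kinetic theory~\cite{dms15}. The energy identity~\eqref{eq:energy}, the description of the kernel of $P$, and the idea of proving necessity with functions independent of $t$ all appear in~\cite{afr22}. Our contribution is the application of the Greenfield--Wallach method to $P$ itself, together with Lemma~\ref{lem:average}.

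Section~\ref{sec:prel} states the textbook facts on elliptic operators that we quote. Section~\ref{sec:general} reduces solvability to an estimate, Section~\ref{sec:tube} proves the averaging inequality, and Section~\ref{sec:main} deduces the theorem. The last two sections contain an example in which~\eqref{eq:comm} fails and the application to hypoellipticity.

\section{Preliminaries}\label{sec:prel}

Let $M$ be a compact, connected Riemannian manifold without boundary, with its volume measure normalized to have mass one. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(M)$, $\|\cdot\|_s$ for the norm of the usual Sobolev space $H^s(M)$, and $\langle\cdot,\cdot\rangle$ for the bilinear pairing between distributions and smooth functions. The same notation is used for tuples. The letter $C$ stands for positive constants that do not depend on the functions being estimated. Recall the Poincar\'e inequality
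\begin{equation}\label{eq:poincare}
  \Big\|\psi-\int_M\psi\Big\| \leq C\|\dd\psi\|, \qquad \psi\in\cinfty(M).
\end{equation}

By a \emph{reference operator} on $M$ we mean a formally self-adjoint elliptic differential operator $E$ of order two such that $(Eu,u)\geq\|u\|^2$ for smooth $u$. We use the following classical facts~\cite[\S\S7--8]{shubin}. The eigenvalues $\omega$ of $E$ lie in $[1,\infty)$ and have no finite accumulation point. The eigenspaces $V_\omega$ are finite-dimensional spaces of smooth functions, whose Hilbert sum is $L^2(M)$. Finally, $E:H^{s+2}(M)\to H^s(M)$ is an isomorphism for every $s$.

The \emph{components} $u_\omega\in V_\omega$ of $u\in\D'(M)$ are defined by $(u_\omega,\phi)=\langle u,\bar\phi\rangle$ for $\phi\in V_\omega$. For $k\in\Z$ the isomorphism $E^k:H^{2k}(M)\to L^2(M)$ multiplies $u_\omega$ by $\omega^k$, so Parseval's identity gives the following.

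\begin{Prop}\label{prop:series}
Let $k\in\Z$. Vectors $\phi_\omega\in V_\omega$ are the components of some $u\in H^{2k}(M)$ if and only if
\[
  \sum_\omega \omega^{2k}\|\phi_\omega\|^2<\infty .
\]
In that case $u=\sum_\omega\phi_\omega$ in $H^{2k}(M)$, and the displayed sum is comparable to $\|u\|_{2k}^2$. In particular, distributions correspond to finiteness of the sum for some $k$, and smooth functions to finiteness for all $k$.
\end{Prop}

\section{Global solvability: reduction to an estimate}\label{sec:general}

Let $A=(A_1,\dots,A_r):\D'(M)\to\D'(M)^r$ be a tuple of differential operators with smooth coefficients, with transpose $\tA$ and formal adjoint $A^*$. If $Au=f$ has a solution, then
\begin{equation}\label{eq:cc}
  \langle f,v\rangle=0 \quad\text{whenever } v\in\cinfty(M)^r \text{ and } \tA v=0 .
\end{equation}
For $r=1$, the first four notions below are those of~\cite[Definitions~3.1 and~3.4]{afr22}.

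\begin{Def}\label{def:five}
The operator $A$
\begin{enumerate}
\item[(a)] is \emph{globally solvable in $\cinfty$} if $A(\cinfty(M))$ contains every smooth $f$ that is annihilated by all $v\in\D'(M)^r$ with $\tA v=0$;
\item[(b)] is \emph{globally solvable in $\D'$} if $A(\D'(M))$ contains every $f\in\D'(M)^r$ that satisfies~\eqref{eq:cc};
\item[(c)] is \emph{weakly globally solvable} if $A(\D'(M))$ contains every smooth $f$ that satisfies~\eqref{eq:cc};
\item[(d)] is \emph{almost globally hypoelliptic}, or (AGH), if every smooth element of $A(\D'(M))$ lies in $A(\cinfty(M))$;
\item[(e)] has \emph{closed range} if $A(\cinfty(M))$ is closed in $\cinfty(M)^r$.
\end{enumerate}
\end{Def}

Let $K_A=\{u\in\cinfty(M):Au=0\}$, and let $K_A^\perp$ be the space of \emph{smooth} functions that are $L^2$-orthogonal to $K_A$. Consider the condition that, for some $C>0$ and some integer $k\geq0$,
\begin{equation}\label{eq:star}
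  \|u\|\leq C\|Au\|_{2k}, \qquad u\in K_A^\perp. \tag{$*$}
\end{equation}

\begin{Prop}\label{prop:general}
Suppose that $A_1,\dots,A_r$ commute with a reference operator $E$. Then each of the properties \textup{(a)--(e)} is equivalent to~\eqref{eq:star}.
\end{Prop}

\begin{proof}
The formal adjoints $A_p^*$ also commute with $E$. Hence $A_p$ and $A_p^*$ preserve every $V_\omega$, and $(Au)_\omega=Au_\omega$ for $u\in\D'(M)$. Let $N_\omega$ be the orthogonal complement of $K_A\cap V_\omega$ in $V_\omega$. The components of an element of $K_A$ lie in $K_A$, so a smooth $u$ belongs to $K_A^\perp$ exactly when $u_\omega\in N_\omega$ for all $\omega$.

\emph{Suppose that \eqref{eq:star} holds}, and let $f\in\D'(M)^r$ satisfy~\eqref{eq:cc}. If $v\in V_\omega^r$ and $A^*v=0$, then $\tA\bar v=0$, so $(f_\omega,v)=\langle f,\bar v\rangle=0$. By linear algebra, $f_\omega=A\phi_\omega$ for some $\phi_\omega\in N_\omega$, and~\eqref{eq:star} gives
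\[
  \|\phi_\omega\|\leq C\omega^k\|f_\omega\|
\]
with $C$ independent of $\omega$. By Proposition~\ref{prop:series}, $u=\sum_\omega\phi_\omega$ is a distribution, and it is smooth if $f$ is. It solves $Au=f$. This proves (a)--(e), because the data $f$ in (a)--(d), and the elements of the closure of $A(\cinfty(M))$, all satisfy~\eqref{eq:cc}.

\emph{Suppose that \eqref{eq:star} fails.} Then no bound $\|\phi\|\leq C\omega^k\|A\phi\|$ holds for all $\omega$ and all $\phi\in N_\omega$, since squaring and summing over components would give~\eqref{eq:star}. Discarding finitely many $\omega$ does not change this, as $A$ is injective on each finite-dimensional space $N_\omega$. We can therefore choose eigenvalues $\omega_1<\omega_2<\cdots$ and vectors $\phi_n\in N_{\omega_n}$ with
\[
  \omega_n\geq n,\qquad \|\phi_n\|=1,\qquad \|A\phi_n\|\leq\omega_n^{-2n}.
\]
Whenever $0\leq c_n\leq\omega_n^n$, the series $f=\sum_n c_nA\phi_n$ converges in $\cinfty(M)^r$, by Proposition~\ref{prop:series}. Thus $f$ lies in the closure of $A(\cinfty(M))$, and so is annihilated by all $v\in\D'(M)^r$ with $\tA v=0$. If a distribution $u$ solves $Au=f$, then $u_{\omega_n}-c_n\phi_n$ belongs to $K_A$ and is therefore orthogonal to $\phi_n$. Hence
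\[
  \|u_{\omega_n}\|\geq c_n \quad\text{for all } n.
\]
For $c_n=\omega_n^n$ no distribution satisfies these inequalities, so (a), (b), (c) and (e) fail. For $c_n=1$ no smooth function satisfies them, although $\sum_n\phi_n\in H^{-2}(M)$ is a solution. So (d) fails too.
\end{proof}

\section{Sums of squares of tube type: the mean over \texorpdfstring{$T$}{T}}\label{sec:tube}

We return to $P$ and $\mathcal{L}$, given by~\eqref{eq:P} and~\eqref{eq:L}. Give $G$ a bi-invariant metric and $T\times G$ the product metric. Functions on $G$ are regarded as functions on $T\times G$ that do not depend on $t$. Set
\[
  \vv{Y}_\ell=\gr{a}_\ell(t)+\vv{W}_\ell,\qquad \Lambda=I+\Delta_G,\qquad (\Pi u)(x)=\int_T u(t,x)\,\dd t .
\]
Thus $\Pi$ is the orthogonal projection onto the functions independent of $t$. The flow of an element of $\gr{g}$ consists of right translations, which are isometries, so such a field is skew-symmetric and commutes with $\Lambda$. It follows that the $\vv{Y}_\ell$ are skew-symmetric, that $P$ is formally self-adjoint and commutes with $\Lambda$, and that
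\begin{equation}\label{eq:energy}
  \En(u):=(Pu,u)=\|\dd_Tu\|^2+\sum_{\ell=1}^N\|\vv{Y}_\ell u\|^2,\qquad u\in\cinfty(T\times G).
\end{equation}

Fix a basis $\vv{L}_1,\dots,\vv{L}_r$ of $\Span_\R\mathcal{L}$ and consider the operator $D=(\vv{L}_1,\dots,\vv{L}_r)$ on $G$. (If $r=0$, it is the zero map.) Write $\gr{a}_\ell(t)=\sum_p\alpha_{\ell p}(t)\vv{L}_p$ with $\alpha_{\ell p}\in\cinfty(T;\R)$. For $\phi\in\cinfty(G)$ we then have
\begin{equation}\label{eq:onG}
  \vv{Y}_\ell\phi=\sum_p\alpha_{\ell p}\vv{L}_p\phi,\qquad
  P\phi=-\sum_{\ell,p}\vv{Y}_\ell(\alpha_{\ell p}\vv{L}_p\phi).
\end{equation}

The next lemma says that when $Pu$ is small, $u$ is close to its mean and the mean is nearly annihilated by $\mathcal{L}$.

\begin{Lem}\label{lem:average}
For every integer $k\geq0$ there is $C>0$ such that
\[
  \|u-\Pi u\|^2+\|D\Pi u\|_{2k}^2\leq C\,\|Pu\|_{4k+4}\,\|u\|,\qquad u\in\cinfty(T\times G).
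\]
\end{Lem}

\begin{proof}
Write $\phi=\Pi u$ and $w=u-\phi$. Applying~\eqref{eq:poincare} on $T$ and integrating over $G$, we get
\begin{equation}\label{eq:w}
  \|w\|^2\leq C\En(u),\qquad \|\Lambda w\|^2\leq C\En(\Lambda u).
\end{equation}
The second inequality is the first one for $\Lambda u$, since $\Lambda$ commutes with $\Pi$.

Next, the Hermitian form
\[
  h(z)=\sum_\ell\int_T\Big|\sum_p\alpha_{\ell p}(t)z_p\Big|^2\dd t,\qquad z\in\C^r,
\]
is positive definite. Indeed, if $h(z)=0$, then the $\R$-linear map $\Span_\R\mathcal{L}\to\C$ sending $\vv{L}_p$ to $z_p$ vanishes at every $\gr{a}_\ell(t)$, so it is zero. Hence $|z|^2\leq Ch(z)$. Taking $z=D\phi(x)$, integrating over $x\in G$ and using~\eqref{eq:onG}, we find
\[
  \|D\phi\|^2\leq C\sum_\ell\|\vv{Y}_\ell\phi\|^2
  = C\sum_\ell\|\vv{Y}_\ell u-\vv{Y}_\ell w\|^2
  \leq C\big(\En(u)+\|\dd_Tw\|^2+\|\dd_Gw\|^2\big),
\]
because the vector fields $\vv{Y}_\ell$ have bounded length. Now $\dd_Tw=\dd_Tu$ and $\|\dd_Gw\|^2=(\Delta_Gw,w)\leq\|\Lambda w\|^2$. So~\eqref{eq:energy} and~\eqref{eq:w} give
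\begin{equation}\label{eq:mean}
  \|D\Pi u\|^2\leq C\big(\En(u)+\En(\Lambda u)\big).
\end{equation}

Since $\Lambda$ is a reference operator on $G$ and commutes with $D$ and $\Pi$, applying~\eqref{eq:mean} to $\Lambda^ku$ yields
\[
  \|D\Pi u\|_{2k}^2\leq C\|D\Pi\Lambda^ku\|^2\leq C\big(\En(\Lambda^ku)+\En(\Lambda^{k+1}u)\big).
\]
To finish, add the first inequality in~\eqref{eq:w} and note that, for $0\leq j\leq k+1$,
\[
  \En(\Lambda^ju)=(\Lambda^{2j}Pu,u)\leq C\|Pu\|_{4k+4}\|u\|. \qedhere
\]
\end{proof}

If $u$ is smooth and $Pu=0$, the lemma gives $u=\Pi u$ and $D\Pi u=0$. Conversely, $P$ annihilates $K_D$ by~\eqref{eq:onG}. Therefore
\begin{equation}\label{eq:kernels}
  K_P=K_D .
\end{equation}

\section{The solvability criterion for \texorpdfstring{$P$}{P}}\label{sec:main}

As in~\cite[Definitions~3.9 and~3.12]{afr22}, the system $\mathcal{L}$ is called (AGH) if every $u\in\D'(G)$ with $\vv{L}u$ smooth for all $\vv{L}\in\mathcal{L}$ is the sum of a smooth function and a distribution annihilated by $\mathcal{L}$. Since $\mathcal{L}$ and $\{\vv{L}_1,\dots,\vv{L}_r\}$ have the same span, this says exactly that $D$ is (AGH). The system is called \emph{globally solvable in $\cinfty$} if $D$ has closed range. The choice of basis is immaterial, as changing it multiplies $D$ by an invertible constant matrix.

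\begin{Thm}\label{thm:main}
For every operator $P$ of the form~\eqref{eq:P}, whether or not~\eqref{eq:comm} holds, these six properties are equivalent:
\begin{enumerate}
\item $P$ is globally solvable in $\cinfty$;
\item $P$ is globally solvable in $\D'$;
\item $P$ is weakly globally solvable;
\item $P$ is \textup{(AGH)} in $T\times G$;
\item $\mathcal{L}$ is \textup{(AGH)} in $G$;
\item $\mathcal{L}$ is globally solvable in $\cinfty$.
\end{enumerate}
\end{Thm}

To begin the proof, consider
\[
  E=P+\Lambda=I+\Delta_T+\Delta_G-\sum_\ell\vv{Y}_\ell^2 .
\]
Its principal symbol at a covector $\zeta$ is $|\zeta|^2+\sum_\ell\zeta(\vv{Y}_\ell)^2\geq|\zeta|^2$, so it is elliptic on $T\times G$. It is formally self-adjoint, and $(Eu,u)\geq\|u\|^2$ by~\eqref{eq:energy}. Thus $E$ is a reference operator, and it commutes with $P$ because $\Lambda$ does. By Proposition~\ref{prop:general}, each of (1)--(4) is equivalent to~\eqref{eq:star} for $P$. By the same proposition on $G$, with reference operator $\Lambda$, each of (5) and (6) is equivalent to~\eqref{eq:star} for $D$. It remains to compare the two estimates.

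\subsection*{Necessity of the estimate for \texorpdfstring{$D$}{D}}
Assume~\eqref{eq:star} for $P$, and let $\phi\in K_D^\perp$. By~\eqref{eq:kernels} we have $\phi\in K_P^\perp$, and by~\eqref{eq:onG} the function $P\phi$ is obtained by applying a first-order operator to $D\phi$. Hence
\[
  \|\phi\|\leq C\|P\phi\|_{2k}\leq C\|D\phi\|_{2k+2},
\]
which is~\eqref{eq:star} for $D$.

\subsection*{Sufficiency of the estimate for \texorpdfstring{$D$}{D}}
Assume~\eqref{eq:star} for $D$, and let $u\in K_P^\perp$. For $\chi\in K_D=K_P$ we have $(\Pi u,\chi)=(u,\chi)=0$, so $\Pi u\in K_D^\perp$. By Lemma~\ref{lem:average},
\[
  \|u\|^2=\|u-\Pi u\|^2+\|\Pi u\|^2
  \leq\|u-\Pi u\|^2+C\|D\Pi u\|_{2k}^2
  \leq C\|Pu\|_{4k+4}\|u\| .
\]
Thus $\|u\|\leq C\|Pu\|_{4k+4}$, which is~\eqref{eq:star} for $P$. This proves Theorem~\ref{thm:main}. \qed

\section{Example: an operator with non-commuting coefficients}

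Let $T=\R/2\pi\Z$ and $G=\SU(2)\times\TT^2$. Take an orthonormal basis $\vv{X}_1,\vv{X}_2,\vv{X}_3$ of $\gr{su}(2)$, put $\vv{Z}=\partial_x+\beta\partial_y$ on $\TT^2$ with $\beta\in\R$, and consider
\[
  P=-\partial_t^2-\big(\cos t\,\vv{X}_1+\sin t\,\vv{X}_2+\cos 2t\,\vv{X}_3+\vv{Z}\big)^2 .
\]
Hypothesis~\eqref{eq:comm} fails, since $[\gr{a}_1(0),\gr{a}_1(\pi)]=2[\vv{X}_1,\vv{X}_3]\neq0$. We may take $D=(\vv{X}_1,\vv{X}_2,\vv{X}_3,\vv{Z})$. If $\Delta_{\SU(2)}\psi=\mu\psi$ and $(p,q)\in\Z^2$, then $D^*D$ and $\Lambda$ multiply $\psi\,e^{i(px+qy)}$ by $\mu+(p+\beta q)^2$ and $1+\mu+p^2+q^2$, respectively. The positive eigenvalues $\mu$ stay away from zero. So~\eqref{eq:star} holds for $D$ exactly when the nonzero values of $|p+\beta q|$ are bounded below by $c(1+p^2+q^2)^{-k}$ for some $c,k>0$. Hence $P$ is globally solvable, in any of the three senses, if and only if $\beta$ is rational or a non-Liouville irrational.

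\section{Global hypoellipticity}

An operator $A$ is \emph{globally hypoelliptic} if every distribution $u$ with $Au$ smooth is itself smooth, and $\mathcal{L}$ is called globally hypoelliptic if $D$ is. In~\cite{afr24} the ``only if'' part of the next statement was proved in general, and the ``if'' part under~\eqref{eq:comm}.

\begin{Cor}\label{cor:gh}
An operator $P$ of the form~\eqref{eq:P} is globally hypoelliptic in $T\times G$ if and only if $\mathcal{L}$ is globally hypoelliptic in $G$.
\end{Cor}

\begin{proof}
Let $A$ be $P$ or $D$. It is globally hypoelliptic exactly when it is (AGH) and all distribution solutions of $Au=0$ are smooth. We claim that the latter property is equivalent to $\dim K_A<\infty$. If only finitely many of the spaces $K_A\cap V_\omega$ are nonzero, every solution lies in their sum, which is a finite-dimensional space of smooth functions. Otherwise $\dim K_A=\infty$, and we can choose unit vectors $\phi_n\in K_A\cap V_{\omega_n}$ with distinct $\omega_n\geq n$. Then $\sum_n\phi_n$ is a solution in $H^{-2}\setminus L^2$. This proves the claim, and the corollary follows from Theorem~\ref{thm:main} and~\eqref{eq:kernels}.
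\end{proof}

\end{document}
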